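\documentclass[11pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{booktabs}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\sumv}{sum}
\DeclareMathOperator{\poly}{poly}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\allowdisplaybreaks

\title{\bf Tight additive approximations\\of the minimum subsidy for envy-freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Envy among $n$ agents with additive valuations for indivisible items can always be removed with subsidies, but the least amount that suffices is NP-hard to compute. Caragiannis and Ioannidis asked how well it can be approximated. They measured the additive error in units of either the largest value that an agent has for all items ($\max v$) or the sum of these values over the agents ($\sumv v$). In both units, they left a gap between a small constant and $n-1$.

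We determine the leading order of the best polynomial-time guarantee in both units. For $\max v$, there is a sharp threshold at $n/2$: for every fixed $\epsilon>0$, error $(1/2+\epsilon)n$ is achievable and error $(1/2-\epsilon)n$ is NP-hard. For $\sumv v$, error $\bigO(n\log\log n/\log n)$ is achievable, error $n^{1-\epsilon}$ is NP-hard, and error $n/\log^{1+\epsilon}n$ is impossible under the Satisfiability Hypothesis.
\end{abstract}

\section{Introduction}
When indivisible items cannot be divided without envy, an outside party can restore fairness by paying the agents. That party would like to spend as little as the instance allows. \cite{CI21} called this problem SMEF (Subsidy Minimization for Envy-Freeness). We write $\chi$ for its optimal value. It is NP-hard to decide whether $\chi=0$, so approximation guarantees have to be additive.

For $n$ agents and a set $M$ of $m$ items, \cite{CI21} use the two benchmarks $\sumv v=\sum_i v_i(M)$ and $\max v=\max_i v_i(M)$. They compute a solution of cost at most $\chi+\epsilon\max v$ in time $\bigO((m/\epsilon)^{n^2+2})$ when $n$ is constant. For general $n$, they prove that errors of $3\cdot10^{-4}\sumv v$ and $0.01\max v$ are NP-hard to guarantee. Their upper bound for general $n$ is the factor $n-1$ obtained by giving all items to one agent. They pose the gap as their main open problem.

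We improve both sides of the gap for both benchmarks. The table lists the coefficient of the benchmark in the additive error; $\epsilon>0$ is any constant.

\begin{center}
\begin{tabular}{llll}
\toprule
Benchmark & & Previous bound & This paper\\
\midrule
$\max v$ & polynomial time & $n-1$ & $(1/2+\epsilon)n$\\
 & NP-hard & $0.01$ & $(1/2-\epsilon)n$\\
\midrule
$\sumv v$ & polynomial time & $n-1$ & $\bigO(n\log\log n/\log n)$\\
 & NP-hard & $3\cdot 10^{-4}$ & $n^{1-\epsilon}$\\
 & impossible under SH & & $n/\log^{1+\epsilon}n$\\
\bottomrule
\end{tabular}
\end{center}

Here SH is the Satisfiability Hypothesis, stated in Section~\ref{sec:prelim}. Thus the threshold for $\max v$ is $n/2$ unless P${}={}$NP, and the threshold for $\sumv v$ is $n/(\log n)^{1+o(1)}$ under SH. Our first algorithm also achieves error $\epsilon\max v$ in time $(2n/\epsilon)^{\bigO(n^2)}$ times a fixed polynomial in the input length. In particular, the exponent of $m$ no longer depends on $n$.

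\subsection{Related work}
The subsidy model is due to \cite{HS19}. Most later work bounds $\chi$ in the worst case. \cite{BDN20} show that one unit per agent suffices when no item is worth more than one unit, and \cite{LMS26} extend this to mixtures of goods and chores. These bounds do not beat $n-1$ for our benchmarks, because one item may carry almost all the value. \cite{W26} studies $\chi$ for random valuations, and \cite{DLWZ26} study the complexity of minimizing subsidies in house allocation. We know of no earlier improvement on the bounds of \cite{CI21}.

Several of our tools have precedents. Our first algorithm follows \cite{CI21} in keeping representative allocations by dynamic programming and then redistributing their bundles. Lemma~\ref{lem:repair} extends their analysis and a lemma of \cite{KMS24}, which bounds the subsidies after redistribution by a sum of envies. Its new feature is that errors on bundles of low value do not accumulate. Our second algorithm treats subsidy minimization as envy-free pricing. The use of reserve prices in a matching market comes from \cite{GHK05}, and equilibria with priced bundles were studied by \cite{FGL16}. The small gadget in our reduction is the familiar one from graph balancing; see, e.g., \cite{EKS14}.

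\subsection{Roadmap}
Section~\ref{sec:prelim} fixes notation and states the results we cite. Sections~\ref{sec:sum} and~\ref{sec:max} give the algorithms for $\sumv v$ and $\max v$. Section~\ref{sec:hard} derives all the lower bounds from one reduction. Section~\ref{sec:open} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
Each agent $i\in[n]$ has an additive valuation $v_i$ with non-negative rational item values. We assume $n\ge2$ and $\sumv v>0$. We write $|I|$ for the input length and $c(B)=\sum_i v_i(B)$ for the \emph{mass} of a set $B\subseteq M$.

An \emph{allocation} is a partition $X=(X_1,\dots,X_n)$ of all of $M$ into possibly empty bundles. For payments $\pi\in\mathbb{R}_{\ge0}^n$, the pair $(X,\pi)$ is \emph{envy-free} if $v_i(X_i)+\pi_i\ge v_i(X_j)+\pi_j$ for all $i,j$. The allocation is then \emph{envy-freeable}. The optimum $\chi$ is the least \emph{cost} $\sum_i\pi_i$ of an envy-free pair. With $\pi_{\max}=\max_j\pi_j$, every envy-free pair satisfies
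\begin{equation}\label{eq:top}
v_i(X_i)+\pi_i\ge\pi_{\max}\qquad\text{for all } i.
\end{equation}

\begin{theorem}[\citealp{HS19}]\label{thm:hs}
An allocation is envy-freeable if and only if no redistribution of its bundles increases the social welfare $\sum_i v_i(X_i)$. In that case, payments of minimum cost can be computed in polynomial time.
\end{theorem}

To \emph{repair} an allocation is to redistribute its bundles by a maximum-weight matching and then compute payments of minimum cost.

For a list $\F$ of $n$ bundles, let $W(\F)$ be the maximum welfare of a one-to-one assignment of the bundles to the agents. The \emph{marginal price} of $B\in\F$ is $q(B)=W(\F)-W(\F_{-B})\ge0$, where $\F_{-B}$ has an empty bundle in place of $B$. These are the largest Walrasian prices of the assignment market, which gives the following.

\begin{theorem}[\citealp{L83,GS99}]\label{thm:prices}
In an assignment of welfare $W(\F)$, each agent $i$ receives a bundle that maximizes $v_i(B)-q(B)$ over $B\in\F$, and this maximum is non-negative.
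\end{theorem}

The \emph{Satisfiability Hypothesis} (SH) of \cite{SH90} says that for no $\delta>0$ can satisfiability of CNF formulas of length $L$ be decided in deterministic time $\bigO(2^{L^{1-\delta}})$. We do not use the stronger Exponential Time Hypothesis, which recent preprints report to be false; see \cite{MIT26}.

\section{An approximation algorithm with respect to $\sumv v$}\label{sec:sum}
The dynamic program of \cite{CI21} records all $n^2$ values $v_i(X_j)$. We show that $\bigO(1/\epsilon)$ numbers suffice for an error of $\epsilon\sumv v$ per agent. Only a few agents need to receive items, and only a few of the values $v_i(X_j)$ are large. The small values can be recorded in groups.

Scale the valuations so that $\sumv v=1$, and number the agents in non-increasing order of $v_i(M)$. Given $\epsilon\in(0,1]$, put
\[
K=\lceil 7/\epsilon\rceil,\qquad \eta=1/K,\qquad r=\min\{n,3K\},\qquad d=\min\{n^2,4K\}.
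\]
List the \emph{cells} $(i,j)\in[r]^2$ in a fixed order. A \emph{pattern} is a partition of this list into at most $d$ \emph{blocks} of consecutive cells. Let $X$ allocate a set of items to the first $r$ agents. Its \emph{signature} $\Phi(X)$ under a pattern has one coordinate for each block $J$, namely $\Phi_J(X)=\sum_{(i,j)\in J}v_i(X_j)$.

Arrange the items as the leaves of a binary tree with at most $\ell=\lceil\log_2m\rceil+1$ levels, and identify each node with the set $Z$ of items below it. For each pattern, the algorithm builds a list of allocations of $Z$ at every node, from the leaves upwards.
\begin{itemize}
\item At a leaf, the candidates are the $r$ ways to allocate the item. At an inner node, they are all combinations of one allocation from the list of each child.
\item The signature of each candidate is rounded down, coordinate by coordinate, to multiples of $c(Z)/(Kd\ell)$. One candidate is kept for each rounded signature. If $c(Z)=0$, a single candidate is kept.
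\end{itemize}
The algorithm repairs every allocation in every root list and returns the cheapest result.

The analysis rests on the following lemma.

\begin{lemma}\label{lem:repair}
Let $X$ be an allocation, let $\pi,e\in\mathbb{R}^n_{\ge0}$ and $\theta\ge0$, and put $U_i=v_i(X_i)+\pi_i+e_i$. Suppose that, for every agent $i$,
\begin{enumerate}
\item[(a)] $U_i\ge\pi_{\max}-\theta$, and
\item[(b)] $U_i\ge v_i(X_j)+\pi_j$ for every $j$ with $v_i(X_j)>\theta$.
\end{enumerate}
Then, after $X$ is repaired, the recipient of $X_j$ is paid at most $\pi_j+3\theta+\sum_ie_i$.
\end{lemma}

\begin{proof}
Let $p_j$ be the payment to the recipient of $X_j$, let $p_{\max}=\max_jp_j$, and put $\Delta_j=p_j-\pi_j$. Say that agent $i$ \emph{demands} $j$ if $j$ maximizes $v_i(X_j)+p_j$.

Fix $t$ with $0\le t<\max_j\Delta_j$, and let $T=\{j:\Delta_j>t\}$. This set is non-empty, and $p_j>0$ on it. Some recipient of a bundle indexed by $T$ demands an index outside $T$, since otherwise all $p_j$ with $j\in T$ could be lowered slightly. The $n-|T|$ recipients of the other bundles also demand indices outside $T$. So more than $n-|T|$ agents do, and one of them is an agent $i\in T$. Let her demand $j\notin T$. Then $\Delta_j\le t<\Delta_i$ and
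\[
v_i(X_j)+p_j\ \ge\ v_i(X_i)+p_i\ =\ U_i+\Delta_i-e_i.
\]
Suppose that $t\notin[\Delta_i-e_i,\Delta_i]$. Then
\begin{equation}\label{eq:t}
t<v_i(X_j)+p_j-U_i.
\end{equation}
If $v_i(X_j)>\theta$, then (b) bounds the right-hand side by $\Delta_j\le t$, a contradiction. So $v_i(X_j)\le\theta$, and (\ref{eq:t}) and (a) give $t<p_{\max}-\pi_{\max}+2\theta$. Since $i$ demands $j$, we also have $\theta+p_j\ge p_{\max}$. Hence $t\ge\Delta_j\ge p_{\max}-\pi_{\max}-\theta$.

Thus $[0,\max_j\Delta_j)$ is covered by the $n$ intervals $[\Delta_i-e_i,\Delta_i]$ and one fixed interval of length $3\theta$. Comparing lengths proves the lemma.
\end{proof}

Call agent $i$ \emph{heavy} if $v_i(M)>\eta$ and \emph{light} otherwise. There are fewer than $K$ heavy agents, and they come first in the numbering.

\begin{lemma}\label{lem:target}
There are an allocation $Y$ with $Y_j=\emptyset$ for $j>r$ and payments $\pi$ of cost $\chi$ such that
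\begin{enumerate}
\item[(i)] $\pi_i\ge\pi_{\max}-\eta$ for light $i$, and $v_i(Y_i)+\pi_i\ge\pi_{\max}$ for heavy $i$;
\item[(ii)] $v_i(Y_i)+\pi_i\ge v_i(Y_j)+\pi_j$ whenever $v_i(Y_j)>\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:top}), an optimal pair satisfies (i) and (ii). Note that (ii) concerns only heavy agents $i$. While two light agents hold non-empty bundles of mass at most $\eta/2$, give both bundles to one of them. Nobody values the merged bundle above $\eta$, so (i) and (ii) are preserved. At the end, at most $2K$ light agents hold non-empty bundles. Permuting bundles, together with their payments, among the light agents also preserves (i) and (ii). Use this to move the non-empty bundles to the first light agents.
\end{proof}

\begin{lemma}\label{lem:sumcost}
The algorithm returns an envy-free pair of cost at most $\chi+7\eta n$.
\end{lemma}

\begin{proof}
Take $Y$ and $\pi$ from Lemma~\ref{lem:target}, and give cell $(i,j)$ the weight $v_i(Y_j)$. The total weight is at most $1$. Scan the cells, starting a new block whenever the next cell would take the current non-empty block above weight $\eta$. Any two consecutive blocks have total weight more than $\eta$, so there are at most $2K$ blocks. Now make each cell $(i,i)$ with $i$ heavy a block of its own. This adds at most $2K$ blocks. We obtain a pattern in which every block of weight more than $\eta$ is a single cell.

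For this pattern, replacing a candidate at node $Z$ by the one that is kept changes the signature by at most $c(Z)/(K\ell)$ in the $1$-norm. Signatures add up over disjoint sets of items, and the masses on each level of the tree sum to at most $1$. By induction over the tree, the root list contains an allocation $X$ with $\|\Phi(X)-\Phi(Y)\|_1\le\eta$.

Let $e_i$ be the sum of $|v_i(X_j)-v_i(Y_j)|$ over those $j$ for which $(i,j)$ is a single-cell block. Then $\sum_ie_i\le\eta$. We apply Lemma~\ref{lem:repair} with $\theta=2\eta$. Condition (a) follows from (i). For (b), let $j\ne i$ and $v_i(X_j)>2\eta$. Then $i$ is heavy, $j\le r$, and the block $J$ containing $(i,j)$ has $\Phi_J(Y)>\eta$. So $J$ is a single cell and $v_i(Y_j)>\eta$. Now (b) follows from (ii), because $e_i$ includes the errors in both $(i,i)$ and $(i,j)$. Repairing $X$ therefore costs at most $\chi+7\eta n$.
\end{proof}

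There are at most $(3K)^{2d}$ patterns. Each coordinate of a signature at node $Z$ lies in $[0,c(Z)]$, so each list has at most $(Kd\ell+1)^d$ entries. Moreover, $\ell^d\le d!\exp(\ell)=\bigO(d^dm^2)$ and $d\le4K$. The running time is therefore $K^{\bigO(d)}\poly(|I|)$, where the degree of the polynomial is an absolute constant. We have proved the following.

\begin{theorem}\label{thm:sum}
For every $\epsilon\in(0,1]$, an envy-free pair of cost at most $\chi+\epsilon n\sumv v$ can be computed in time $(2/\epsilon)^{\bigO(\min\{1/\epsilon,\,n^2\})}\poly(|I|)$. In particular, cost
\[
\chi+\bigO\!\left(\frac{n\log\log n}{\log n}\right)\sumv v
\]
can be achieved in polynomial time.
\end{theorem}

Since $\sumv v\le n\max v$, running the algorithm with accuracy $\epsilon/n^2$ gives cost at most $\chi+\epsilon\max v$ in time $(2n/\epsilon)^{\bigO(n^2)}\poly(|I|)$.

\section{An approximation algorithm with respect to $\max v$}\label{sec:max}
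Think of giving every agent the same amount $P$ and then selling the bundles at envy-free prices of at most $P$. The cost is $nP$ minus the revenue. We first identify a revenue target and reach it while leaving some items unallocated. We then show that allocating these items loses only $\bigO(\epsilon n)$.

Scale the valuations so that $\max v=1$, and fix a rational $\epsilon\in(0,1)$. Let $s$ be the largest number such that some item is worth at least $s$ to two agents. Define
\[
\beta=\max\{2s-1,\epsilon\},\qquad P=\frac{1+\beta}{2},\qquad v^*(g)=\max_iv_i(g),\qquad \omega(g)=\min\{\beta,v^*(g)\},
\]
and extend $\omega$ additively to sets. Note that $1/2<P\le1$, $P\ge\max\{s,\beta\}$, and $P-\beta=1-P$. Our revenue target is $\omega(M)/2$.

\begin{lemma}\label{lem:lb}
$\chi\ge(\beta-\epsilon)n-\omega(M)$.
\end{lemma}

\begin{proof}
Let $(O,\pi)$ be optimal. Some agent $i$ does not receive an item that she values at $s$ or more. Then $v_i(O_i)\le1-s$, and so $\pi_i\ge2s-1$. Hence $\pi_{\max}\ge\max\{2s-1,0\}\ge\beta-\epsilon$. Since $\omega(O_j)\ge\min\{\beta,v_j(O_j)\}$, inequality (\ref{eq:top}) gives $\omega(O_j)+\pi_j\ge\beta-\epsilon$ for every $j$. Sum over $j$.
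\end{proof}

A set is \emph{contested} if at least two agents value it above $P$. No single item is contested. An item $g$ is a \emph{giant} of agent $i$ if $v_i(g)>P$. Each agent has at most one giant, and different agents have different giants. Let $N_0$ be the set of agents without a giant.

\subsection{Pricing a partial allocation}

\begin{lemma}\label{lem:sale}
In time $2^{\bigO(1/\epsilon)}\poly(|I|)$, one can find a partition $(L_1,\dots,L_n)$ of $M$, uncontested sets $Z_i\subseteq L_i$, and prices $\tau_i\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] The numbers $u_i=v_i(Z_i)-\tau_i$ satisfy $u_i\ge0$ and $u_i\ge v_i(Z_j)-\tau_j$ for all $i,j$.
\item[(b)] If $i\notin N_0$, then $Z_i$ consists of her giant alone, and $\omega(g)\le v_i(g)$ for all $g\in L_i$.
\item[(c)] $\sum_{i\in N_0}\min\{P,\tau_i\}\ge\frac12\sum_{i\in N_0}\omega(L_i)$.
\end{enumerate}
\end{lemma}

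A first attempt is to sell each agent half of the items for which she has the highest value. This can fail when she has an odd number of items of similar value. We begin by isolating that case.

Let $k$ be the largest integer with $(2k+1)\beta<1$. Then
\begin{equation}\label{eq:k}
(k+1)\beta<P\qquad\text{and}\qquad P+k\beta\ge1-\beta.
\end{equation}
An item $g$ is \emph{large} for agent $i$ if $v_i(g)>\beta$. Agent $i$ is \emph{special} if $k\ge1$, exactly $2k+1$ items are large for her, and every $k+1$ of them form a contested set that she values above $P$. All other agents are \emph{ordinary}. Since $2k+1<1/\epsilon$, the definition can be checked by enumeration in the stated time. Taking complements gives the following fact.
\begin{quote}
$(*)$ A special agent has value less than $1-P$ for every set that contains at most $k$ of her large items.
\end{quote}
In particular, special agents belong to $N_0$.

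\begin{claim}\label{claim:half}
For every ordinary agent $i\in N_0$ and every $L\subseteq M$, one can find a set $Z\subseteq L$ that is uncontested or satisfies $v_i(Z)\le P$, such that
\[
\min\{P,v_i(Z)\}\ge\frac12\sum_{g\in L}\min\{\beta,v_i(g)\}.
\]
\end{claim}

\begin{proof}
Suppose that $b$ items of $L$ are large for $i$. Let $B$ consist of the $\lceil b/2\rceil$ least valuable of them, and let $T$ be the set of items of $L$ that are not large for $i$. The right-hand side equals $(b\beta+v_i(T))/2$, which is at most $v_i(L)/2$.

First let $v_i(B)\le P$. If $v_i(B\cup T)\le P$, take $Z=B\cup T$. Otherwise, adding items of $T$ to $B$ one at a time yields a set $Z'$ with $1-P=P-\beta<v_i(Z')\le P$. Both $Z'$ and $L\setminus Z'$ are then worth at most $P$. Take the more valuable one.

Now let $v_i(B)>P$. Then $b=2a+1$ is odd, because $P>1/2$. We have $a\ge1$ because $i$ has no giant, and $a\le k$ because $b\beta<1$.

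If $a<k$, take $Z=L\setminus B$, which is worth less than $1-P$. It consists of $T$ and $a$ large items, each worth more than $P/(a+1)$. By (\ref{eq:k}), these $a$ items together are worth more than $a(a+2)\beta/(a+1)\ge(a+\frac12)\beta=b\beta/2$.

If $a=k$, the large items in $L$ are worth more than $P+k\beta\ge1-\beta$ in total, so no other item is large for $i$. She values every $k+1$ of them above $P$. As she is ordinary, one of these $(k+1)$-sets is uncontested. Take it as $Z$. The left-hand side is then $P>1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sale}]
We divide the items into sold, marked, and free items.

\emph{Sold items.} Let the reserve price $r(g)$ be the maximum of $\beta$ and the values of the ordinary agents for $g$. Compute a maximum-weight assignment of items to special agents, with at most $k$ items per agent and weights $v_i(g)-r(g)$, using only pairs of positive weight. Let $S_i$ be the set \emph{sold} to $i$; its items are large for her. Bipartite matching duality provides $y_i,z_g\ge0$ such that
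\begin{equation}\label{eq:dual}
v_i(g)-r(g)-z_g\le y_i\qquad\text{for all special $i$ and all $g$},
\end{equation}
with equality for $g\in S_i$. Moreover, $y_i=0$ unless $|S_i|=k$, and $z_g=0$ unless $g$ is sold. A sold item gets the price $p(g)=r(g)+z_g\ge\beta$.

\emph{Marked items.} For special $i$, let $D_i$ be the set of unsold items with $v_i(g)>r(g)$. These items are large for $i$. If $D_i\ne\emptyset$, then $y_i>0$, so $|S_i|=k$ and $|D_i|\le k+1$. Agent $i$ marks all items of $D_i$, with one exception: if $|D_i|=k+1$ and some item of $D_i$ is large for an ordinary agent, she \emph{spares} one such item. An item is \emph{marked} if some agent marks it.

There are at most as many marked items as sold items. Indeed, an agent $i$ who marks at most $k$ items marks at most $|S_i|$. Suppose instead that $i$ marks $k+1$ items. Then no item of $D_i$ is large for an ordinary agent, so all of them have reserve price $\beta$. The set $D_i$ is contested, so an agent $j\ne i$ values it above $P>(k+1)\beta$. Some item of $D_i$ is thus large for $j$, and $j$ must be special. By $(*)$, all items of $D_i$ are large for $j$, and hence $D_j=D_i$. So $i$ and $j$ mark the same $k+1$ items, and $2k\ge k+1$ items are sold to them.

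\emph{Free items.} Each remaining item $g$ is \emph{free} and gets an \emph{owner}. If $v^*(g)\le\beta$, the owner is an agent with the highest value for $g$. If $v^*(g)>\beta$, then $g$ is large for an ordinary agent, since otherwise it would lie in some $D_i$ and be marked. In this case, the owner is an ordinary agent whose value for $g$ is $r(g)$. In both cases, let $p(g)$ be the owner's value for $g$. Then $\omega(g)=\min\{\beta,p(g)\}$.

\emph{The bundles.} For ordinary $i$, let $L_i$ be the set of free items she owns. If she has a giant, it is free and she owns it, because its reserve price exceeds its value to every other agent. In that case, let $Z_i$ consist of the giant. Otherwise, choose $Z_i\subseteq L_i$ by Claim~\ref{claim:half}. For special $i$, let $Z_i$ consist of $S_i$ and the free items she owns. Let $L_i$ consist of $Z_i$ and the items she marks, where an item marked by several agents goes to only one of them. For every agent, put $\tau_i=\sum_{g\in Z_i}p(g)$. Property (b) is immediate.

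We next check (a). An ordinary agent values every sold or free item at no more than its price, with equality for her own items. For a special agent $i$, we have $u_i=|S_i|y_i=ky_i$. By (\ref{eq:dual}) and the choice of owners, $v_i(g)-p(g)\le y_i$ for every sold or free item. This difference can be positive only for sold items and for the item that $i$ spares. The spared item, if free, has an ordinary owner. So each $Z_j$ contains at most $k$ items with a positive difference, and $v_i(Z_j)-\tau_j\le ky_i$.

The sets $Z_i$ are uncontested. If $i$ is special, $Z_i$ contains at most $k$ items with $v^*(g)>\beta$. By $(*)$, every special agent values it below $1-P$, and every ordinary agent values it at most at $\tau_i\le v_i(Z_i)<1-P$. If $i$ is ordinary, only the case $\tau_i=v_i(Z_i)\le P$ needs attention. An agent $j$ can have $v_j(Z_i)>\tau_i$ only if she is special and $Z_i$ contains the item she spares. Her other $2k$ large items are then sold or marked, so $(*)$ gives $v_j(Z_i)<1-P$.

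Finally, we check (c). For ordinary agents, it holds term by term by Claim~\ref{claim:half}. For special agents, $\tau_i<P$, and each free item they own has price $\omega(g)$. Sold items have price at least $\beta$ and are at least as numerous as marked items. Their total price is therefore at least half of the total $\omega$-value of the sold and marked items.
\end{proof}

\subsection{Allocating the remaining items}
The items outside the sets $Z_i$ cannot be discarded. We pack them into a few bins, each worth little more than a single item to any agent. Put $R=\lfloor4\sqrt n/\epsilon^2\rfloor$.

\begin{lemma}\label{lem:pack}
Distinct items that arrive one at a time, in any order, can be placed irrevocably and in polynomial time into $R$ bins so that, at all times, $v_i(B)\le\max_{g\in B}v_i(g)+\epsilon$ for every agent $i$ and every non-empty bin $B$.
\end{lemma}

\begin{proof}
Let $\Psi(B)=\sum_i\sum_{\{g,g'\}\subseteq B}v_i(g)v_i(g')$, where the inner sum is over unordered pairs of distinct items. Keep $\lceil\sqrt n\rceil$ bins open. An arriving item $g$ selects the open bin $B$ that minimizes the \emph{charge} $\sum_iv_i(g)v_i(B)=\Psi(B\cup\{g\})-\Psi(B)$. If $\Psi(B\cup\{g\})\le\epsilon^2/2$, add $g$ to $B$. Otherwise, close $B$ and open the bin $\{g\}$ in its place.

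The open bins are disjoint and $v_i(M)\le1$, so the charge of $g$ is at most $c(g)/\sqrt n$. All charges therefore sum to at most $\sqrt n$. The items that selected a given closed bin have total charge more than $\epsilon^2/2$. Hence at most $\lceil\sqrt n\rceil+2\sqrt n/\epsilon^2\le4\sqrt n/\epsilon^2$ bins are used.

With $x=\max_{g\in B}v_i(g)$, we have $v_i(B)^2\le x\,v_i(B)+2\Psi(B)$. So $(v_i(B)-x)^2\le v_i(B)(v_i(B)-x)\le\epsilon^2$.
\end{proof}

We can now describe the algorithm for $n\ge144/\epsilon^8$. In this range, $3R/\epsilon\le\epsilon n$.

If $|N_0|<R$, give each item to an agent who values it most. Call this allocation $X$, and pay $1-v_i(X_i)$ to agent $i$. This is envy-free because $v_i(X_j)\le v_j(X_j)$ for all $i,j$. Agents with a giant are paid less than $1/2$, so the cost is at most $n/2+R\le(1/2+\epsilon)n$.

Otherwise, start from the bundles of Lemma~\ref{lem:sale}. To \emph{withdraw} a bundle $Z_i$ is to pass its items to the packing procedure of Lemma~\ref{lem:pack}. A bundle that has not been withdrawn is \emph{intact}.
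\begin{enumerate}
\item Pack all items outside $\bigcup_iZ_i$, and withdraw the bundles of any $R$ agents in $N_0$. From now on, $\F$ denotes the current list of intact bundles and the $R$ bins, padded with empty bundles to length $n$. Its marginal prices are denoted by $q$.
\item While some intact $Z_i$ with $i\in N_0$ has $q(Z_i)<\tau_i-\epsilon$, withdraw it and recompute $q$.
\item Assign $\F$ to the agents with maximum welfare. Pay the recipient of $B$ the amount $P+\epsilon-\min\{q(B),P+\epsilon\}$.
\end{enumerate}

\begin{lemma}\label{lem:maxcost}
These steps return an envy-free pair of cost at most $\chi/2+(1/2+4\epsilon)n$.
\end{lemma}

\begin{proof}
All items are allocated. No giant is ever packed, so every bin is worth at most $P+\epsilon$ to every agent. By Theorem~\ref{thm:prices}, the assignment is envy-free at the prices $q$, and all utilities are non-negative. If $q(B)>P+\epsilon$, then the recipient of $B$ values it above $P+\epsilon$, so $B$ is an intact bundle. As $B$ is uncontested, all other agents value it at $P$ or less. Lowering all such prices to $P+\epsilon$ therefore creates no envy. Hence the output is envy-free.

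Next, we show that few bundles are withdrawn. Consider
\[
\Gamma=W(\F)-\sum_{Z_i\text{ intact}}\tau_i.
\]
After Step 1, giving each intact $Z_i$ to agent $i$ shows that $\Gamma\ge\sum_iu_i-R$. At all times, $\Gamma\le\sum_iu_i+R$, by Lemma~\ref{lem:sale}(a) and because each bin is worth at most $1$. In Step 2, emptying $Z_i$ lowers $W(\F)$ by $q(Z_i)<\tau_i-\epsilon$, and adding its items to the bins cannot lower $W(\F)$. So each iteration increases $\Gamma$ by more than $\epsilon$. In total, at most $R+2R/\epsilon\le\epsilon n$ bundles are withdrawn. By Lemma~\ref{lem:sale}(c), the final prices satisfy
\begin{equation}\label{eq:rev}
\sum_{i\in N_0,\ Z_i\text{ intact}}\min\{P,q(Z_i)\}\ \ge\ \sum_{i\in N_0}\left(\frac{\omega(L_i)}2-\epsilon\right)-\epsilon n.
\end{equation}

Now let agent $i$ have a giant $g$, so that $Z_i=\{g\}$ is intact. Let $B$ be her bundle in an optimal assignment of $\F_{-Z_i}$, and put $\sigma=1-v_i(g)-v_i(B)\ge0$. We can give $Z_i$ to $i$ and pass $B$ to the recipient of the empty bundle that replaced $Z_i$. This shows that
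\[
q(Z_i)\ge v_i(g)-v_i(B)=2v_i(g)-1+\sigma\ge\beta+\sigma.
\]
If $B$ is not a bin, it is disjoint from $L_i$. If it is a bin, Lemmas~\ref{lem:sale}(b) and~\ref{lem:pack} give $\omega(L_i\cap B)\le\beta+\epsilon$: the item of $B$ that $i$ values most contributes at most $\beta$, and the others at most $\epsilon$. The items of $L_i$ outside $B\cup\{g\}$ contribute at most $\sigma$. Thus $\omega(L_i)\le2\beta+\epsilon+\sigma$. Also $\omega(L_i)\le v_i(L_i)\le1<2P$. Hence $\min\{P,q(Z_i)\}\ge\omega(L_i)/2-\epsilon$.

Adding these inequalities to (\ref{eq:rev}) gives $\sum_{B\in\F}\min\{P,q(B)\}\ge\omega(M)/2-2\epsilon n$. By Lemma~\ref{lem:lb}, the cost is at most
\[
n(P+\epsilon)-\frac{\omega(M)}2+2\epsilon n=\frac n2+\frac{\beta n-\omega(M)}2+3\epsilon n\le\frac\chi2+\left(\frac12+4\epsilon\right)n.\qedhere
\]
\end{proof}

Apart from Lemma~\ref{lem:sale}, the algorithm performs only polynomially many packing steps and matching computations. If $n<144/\epsilon^8$, we use Theorem~\ref{thm:sum} with accuracy $\epsilon/n$ instead. Its error is at most $\epsilon\sumv v\le\epsilon n\max v$. Replacing $\epsilon$ by $\epsilon/4$ yields the result of this section.

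\begin{theorem}\label{thm:max}
For every fixed $\epsilon>0$ and any number $n$ of agents, an envy-free pair of cost at most $\chi+(1/2+\epsilon)\,n\max v$ can be computed in polynomial time.
\end{theorem}

\section{Hardness of approximation}\label{sec:hard}
We now show that the constant $1/2$ in Theorem~\ref{thm:max} and the exponent of $\log n$ in Theorem~\ref{thm:sum} cannot be improved.

\begin{theorem}\label{thm:hard}
Fix $\epsilon\in(0,1/2)$.
\begin{enumerate}
\item[(a)] It is NP-hard to distinguish $\chi=0$ from $\chi>(1/2-\epsilon)\,n\max v$.
\item[(b)] It is NP-hard to distinguish $\chi=0$ from $\chi>n^{1-\epsilon}\sumv v$.
\item[(c)] Under SH, no polynomial-time algorithm distinguishes $\chi=0$ from $\chi>(n/\log^{1+\epsilon}n)\sumv v$.
\end{enumerate}
\end{theorem}

An algorithm with one of these additive errors would distinguish the corresponding two cases by the cost of its output.

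We reduce from satisfiability of a CNF formula $\varphi$ with $t$ clauses, in which every clause has at most three literals and every variable occurs at most three times. Any CNF formula of length $L$ can be brought into this form in polynomial time, with $t=\bigO(L)$. One splits long clauses and replaces each variable by a cycle of equivalent copies \citep{T84}.

\subsection{The reduction}
The \emph{gadget} of $\varphi$ has one agent for each clause and one for each of the two literals of each variable. Each agent $a$ has a \emph{quota} $b_a$. It equals $1$ for a clause, and the number of occurrences for a literal. The items of the gadget are called \emph{tokens}:
\begin{itemize}
\item for each occurrence of a literal in a clause, a token worth $1$ to the literal and to the clause;
\item for each variable, a token worth $b_a$ to each of its two literals $a$.
\end{itemize}
All other values are zero. Quotas are at most $3$, and each agent values all tokens together at $6$ or less.

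\begin{claim}\label{claim:gadget}
The tokens can be distributed so that every agent meets her quota if and only if $\varphi$ is satisfiable.
\end{claim}

\begin{proof}
Given a satisfying assignment, give each variable token to its true literal. Give the occurrence tokens of true literals to their clauses, and those of false literals to the literals. This meets all quotas. Conversely, suppose that all quotas are met. Each clause holds an occurrence token, and the literal of that occurrence must then hold its variable token. Making true every literal that holds its variable token is consistent and satisfies $\varphi$.
\end{proof}

Let $h\ge1$ be an integer, and put $A=h+6$. We arrange copies of the gadget in a tree. There is one root agent, at level $0$. For each agent at a level less than $h$, we create a fresh copy of the gadget, whose agents are her children. Let $n_0$ be the number of agents in the tree. It is polynomial in $t$ for fixed $h$, and it is $\Theta(t)$ for $h=1$.

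Each tree agent has a further item, her \emph{anchor}, which she values at $A$. Each tree agent $a$ other than the root also values her parent's anchor at $A+b_a$, and values the tokens of her own copy as above. All other values are zero. Finally, we add $n-n_0$ agents who value every item at zero; $n$ is chosen below. The instance satisfies
\begin{equation}\label{eq:size}
\max v\le2h+21\qquad\text{and}\qquad\sumv v\le(2h+21)\,n_0.
\end{equation}

\subsection{Subsidies for an unsatisfiable formula}
\begin{claim}\label{claim:no}
If $\varphi$ is unsatisfiable, then $\chi\ge h(n-n_0)$.
\end{claim}

\begin{proof}
Let $(X,\pi)$ be envy-free. By (\ref{eq:top}), each added agent is paid $\pi_{\max}$, so it suffices to show that $\pi_{\max}\ge h$. Suppose not. The anchor of a tree agent $a$ lies in some bundle, so $v_a(X_a)\ge A-\pi_a>6$. Hence $a$ holds her own anchor or her parent's. The root must hold her own anchor. By induction on the level, every tree agent holds her own anchor, and therefore no other.

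Consider an agent $j$ at a level less than $h$. By Claim~\ref{claim:gadget} and the integrality of the values, she has a child $a$ whose tokens are worth at most $b_a-1$ to $a$. Since $a$ does not envy $j$,
\[
A+b_a-1+\pi_a\ge A+b_a+\pi_j,
\]
that is, $\pi_a\ge\pi_j+1$. Descending $h$ times from the root, we reach an agent who is paid at least $h$. This is a contradiction.
\end{proof}

\subsection{Subsidies for a satisfiable formula}
If $\varphi$ is satisfiable, give each tree agent her anchor, and distribute the tokens of each copy so that all quotas are met. The root and the added agents envy nobody. Any other agent $a$ values her own bundle at $A+b_a$ or more, her parent's bundle at exactly $A+b_a$, and every other bundle at $6$ or less. Hence $\chi=0$.

\subsection{Choosing the parameters}
\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For (a), take a constant $h$ with $(h-1)/(2h+21)>1/2-\epsilon$, and let $n=hn_0$. If $\varphi$ is unsatisfiable, Claim~\ref{claim:no} and (\ref{eq:size}) give $\chi\ge(h-1)n>(1/2-\epsilon)\,n\max v$.

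For (b) and (c), take $h=1$ and assume that $t$ is large. If $n\ge2n_0$ and $\varphi$ is unsatisfiable, then
\[
\chi\ge\frac n2\ge\frac{n}{46\,n_0}\sumv v.
\]
For (b), let $n=n_0^{\lceil2/\epsilon\rceil}$. The instance has polynomial size, and $n^\epsilon\ge n_0^2>46n_0$.

For (c), fix a rational $\alpha$ with $1/(1+\epsilon)<\alpha<1$, and let $n=2^{\lceil t^\alpha\rceil}$. Then $\log^{1+\epsilon}n>46n_0$ for large $t$. A polynomial-time algorithm for the two cases in (c) would therefore decide satisfiability of formulas of length $L$ in time $2^{\bigO(L^\alpha)}$. This contradicts SH.
\end{proof}

\section{Concluding remarks}\label{sec:open}
Theorems~\ref{thm:max} and~\ref{thm:hard}(a) determine the best polynomial-time error with respect to $\max v$, including its leading constant, assuming only P${}\ne{}$NP. With respect to $\sumv v$, the same assumption determines the exponent of $n$, and SH also determines the exponent of $\log n$. Satisfiable formulas are mapped to instances with $\chi=0$, so the lower bounds persist if an algorithm may in addition multiply $\chi$ by an arbitrary factor.

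Two lower-order questions remain open. Our bounds for $\sumv v$ leave a factor of $(\log n)^{o(1)}$ undetermined; in particular, we do not know whether the factor $\log\log n$ in Theorem~\ref{thm:sum} can be removed. We also do not know whether an error of exactly $(n/2)\max v$ can be guaranteed in polynomial time.

\begin{thebibliography}{99}
\small
\bibitem[Brustle et~al.(2020)]{BDN20}
J.~Brustle, J.~Dippel, V.~V. Narayan, M.~Suzuki, and A.~Vetta. One dollar each eliminates envy. In \emph{Proceedings of EC}, 2020.

\bibitem[Caragiannis and Ioannidis(2021)]{CI21}
I.~Caragiannis and S.~D. Ioannidis. Computing envy-freeable allocations with limited subsidies. In \emph{Proceedings of WINE}, 2021. arXiv:2002.02789.

\bibitem[Dai et~al.(2026)]{DLWZ26}
S.~Dai, M.~Li, X.~Wu, and Y.~Zhang. The complexity of minimizing subsidies in envy-free house allocation. arXiv:2608.22216, 2026.

\bibitem[Ebenlendr et~al.(2014)]{EKS14}
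T.~Ebenlendr, M.~Kr\v{c}\'al, and J.~Sgall. Graph balancing: A special case of scheduling unrelated parallel machines. \emph{Algorithmica}, 68:62--80, 2014.

\bibitem[Feldman et~al.(2016)]{FGL16}
M.~Feldman, N.~Gravin, and B.~Lucier. Combinatorial Walrasian equilibrium. \emph{SIAM Journal on Computing}, 45:29--48, 2016.

\bibitem[Gul and Stacchetti(1999)]{GS99}
F.~Gul and E.~Stacchetti. Walrasian equilibrium with gross substitutes. \emph{Journal of Economic Theory}, 87:95--124, 1999.

\bibitem[Guruswami et~al.(2005)]{GHK05}
V.~Guruswami, J.~D. Hartline, A.~R. Karlin, D.~Kempe, C.~Kenyon, and F.~McSherry. On profit-maximizing envy-free pricing. In \emph{Proceedings of SODA}, 2005.

\bibitem[Halpern and Shah(2019)]{HS19}
D.~Halpern and N.~Shah. Fair division with subsidy. In \emph{Proceedings of SAGT}, 2019.

\bibitem[Kawase et~al.(2024)]{KMS24}
Y.~Kawase, K.~Makino, H.~Sumita, A.~Tamura, and M.~Yokoo. Towards optimal subsidy bounds for envy-freeable allocations. In \emph{Proceedings of AAAI}, 2024.

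\bibitem[Leonard(1983)]{L83}
H.~B. Leonard. Elicitation of honest preferences for the assignment of individuals to positions. \emph{Journal of Political Economy}, 91:461--479, 1983.

\bibitem[Lu et~al.(2026)]{LMS26}
X.~Lu, S.~Mackenzie, and M.~Suzuki. Optimal subsidy bounds for goods and chores: One dollar each suffices. arXiv:2607.10089, 2026.

\bibitem[MIT Hardness Group et~al.(2026)]{MIT26}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem[Stearns and Hunt(1990)]{SH90}
R.~E. Stearns and H.~B. Hunt III. Power indices and easier hard problems. \emph{Mathematical Systems Theory}, 23:209--225, 1990.

\bibitem[Tovey(1984)]{T84}
C.~A. Tovey. A simplified NP-complete satisfiability problem. \emph{Discrete Applied Mathematics}, 8:85--89, 1984.

\bibitem[Wu(2026)]{W26}
Z.~Wu. Asymptotic subsidies for envy-free allocation. arXiv:2610.10272, 2026.
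\end{thebibliography}

\end{document}
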